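\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\HHm}{\mathcal{H}^{\mathrm{main}}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\tab}{\mathsf{T}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Spec}{\mathrm{Spec}}

\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
{\theoremstyle{citing}\newtheorem*{custom}{}}
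\numberwithin{equation}{section}

\begin{document}

\title[Invariant Hilbert schemes in arbitrary rank]{Components and singularities of invariant Hilbert schemes of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the invariant Hilbert scheme of Alexeev and Brion for a classical group acting on at least $n$ copies of its $n$-dimensional defining representation (and of the dual, for $GL_n$). For $GL_n$ we prove that it is reduced and connected, and we determine all its irreducible components: they are smooth, and their number grows exponentially in $n^2$. For $SO_n$ we prove that the main component is smooth if and only if $n\leq 6$. For $Sp_n$ we prove that the whole scheme is smooth, which disproves a conjecture of Terpereau.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero. Let $G$ be a reductive group, let $W$ be a finite dimensional $G$-module, and let $h_0$ be the Hilbert function of the general fibers of $\nu:W\to W/\!/G$. The invariant Hilbert scheme $\HH=\Hilb^G_{h_0}(W)$ of Alexeev and Brion \cite{AB} parametrizes the $G$-stable closed subschemes of $W$ with Hilbert function $h_0$. It carries a projective morphism $\gamma:\HH\to W/\!/G$, the \emph{Hilbert-Chow morphism}, which is birational on the \emph{main component} $\HHm$. We consider three situations:
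\begin{enumerate}
\item\label{sitGL} $G=GL_n$ and $W=(k^n)^{\oplus n_1}\oplus(k^{n*})^{\oplus n_2}$, with $n_1,n_2\geq n$;
\item\label{sitSO} $G=SO_n$ and $W=(k^n)^{\oplus m}$, with $m\geq n\geq 3$; and
\item\label{sitSp} $G=Sp_n$ and $W=(k^n)^{\oplus m}$, with $n$ even and $m\geq n$.
\end{enumerate}

Terpereau \cite{Te1,Te2} proved that $\HH$ is smooth in situation \ref{sitGL} for $n\leq2$ and in situation \ref{sitSp} for $n\leq4$. A conjecture in the introduction of \cite{Te2} predicts that $\HH$ is singular for all larger $n$ in these two situations. The first singular cases were described by Lehn and Terpereau \cite{LT}, by means of a computer implementation of invariant deformation theory. Their main theorem treats situation \ref{sitGL} for $n=3$ and situation \ref{sitSO} for $m=n=3$. In both cases $\HH$ is reduced and connected, it has two irreducible components, and $\HHm$ is smooth; for $GL_3$ the second component is smooth too.

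Our first result is a description of $\HH$ for every general linear group.

\begin{custom}[Theorem \ref{thmGL}]
In situation \ref{sitGL}, the scheme $\HH$ is reduced and connected, and all its irreducible components are smooth. They are indexed by explicit sets of edges of a triangular array, and their dimensions are given by an explicit formula. Their number lies between $2^{\lfloor n(n-1)/6\rfloor}$ and $2^{(n-1)(n-2)/2}$.
\end{custom}

For special orthogonal groups, we find the exact range in which the smoothness of the main component persists.

\begin{custom}[Theorem \ref{thmSO}]
In situation \ref{sitSO}, the morphism $\gamma:\HHm\to W/\!/G$ is a resolution of singularities if and only if $n\leq 6$.
\end{custom}

For symplectic groups no extra component ever appears. Hence Terpereau's conjecture fails for every even $n\geq6$.

\begin{custom}[Theorem \ref{thmSp}]
In situation \ref{sitSp}, the scheme $\HH$ is smooth and irreducible.
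\end{custom}

Here is an outline of the method, which involves no computer calculation. As in \cite{Te1,LT}, everything is decided at the fixed points of a Borel subgroup of $\mathrm{Aut}^G(W)$. For $GL_n$ and $Sp_n$ we show that there is only one, and we bound its tangent space. This settles $Sp_n$. For $GL_n$ we go on to determine the tangent cone, which is a reduced union of linear spaces. We obtain its equations from a few Pl\"ucker relations, and we realize each linear space by a smooth family of subschemes. For $SO_n$ the main component is governed by the hyperplanes $\pm x_1\pm\dots\pm x_n=0$. For $n\leq6$ they belong to a restriction of the reflection arrangement of type $E_8$, and this is the source of the bound.

Several ideas come from elsewhere. Lemma \ref{reduction} is a local form of Terpereau's reduction principle \cite{Te2}. The monoid in section \ref{induction} is a one-parameter version of Vinberg's degeneration \cite{Vi}. The subschemes of flag varieties in section \ref{fixed} are related to Brion's degenerations of the diagonal \cite{Br1}, and recognizing a Borel-fixed ideal from its multidegree is an argument that appears in \cite{CS}. Our configurations of subspaces are Bott-Samelson varieties in the form given by Magyar \cite{Ma}. The chambers in section \ref{secSO} are those of the theory of polygon spaces \cite{HR}.

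We do not describe the other components of $\HH$ for $SO_n$ with $n\geq4$, and we do not study the invariant Hilbert scheme of $O_n$.

Section \ref{background} collects the background and a construction which raises the rank by one. Section \ref{secfix} deals with the fixed point and its tangent space, and ends with the symplectic case. Sections \ref{secGL} and \ref{secSO} treat $GL_n$ and $SO_n$.

\section{Some background}\label{background}

\subsection{Generalities on the invariant Hilbert scheme}\label{general}

A point of $W$ is a tuple of vectors $v_i\in V=k^n$ and, in situation \ref{sitGL}, of covectors $\xi_i\in V^*$. We call these the \emph{letters}. The group $H=GL_{n_1}\times GL_{n_2}$, respectively $H=GL_m$, acts on $W$ and on $\HH$ by linear substitutions of the letters. Let $T\subset H$ be the diagonal torus. Let $B$ be the Borel subgroup which replaces each letter by a combination of itself and of letters of larger index.

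The general fibers of $\nu$ are isomorphic to $G$, so that $h_0(N)=\dim N$ for every simple $G$-module $N$. We use the following facts; see \cite[\S3]{Br2} and \cite[\S2]{LT}.
\begin{itemize}
\item The tangent space of $\HH$ at $[Z]$ is $\Hom^G_{k[W]}(I_Z,k[Z])$.
\item Every non-empty closed $H$-stable subset of $\HH$ contains a $B$-fixed point, and all $B$-fixed points lie in $\gamma^{-1}(0)$.
\end{itemize}

\begin{lemma}\label{reduction}
Write $W=W_0\oplus W_1$, where $W_0$ consists of the first $n$ vectors and, in situation \ref{sitGL}, the first $n$ covectors. Then $\HH$ is covered by the $H$-translates of an open subscheme which is a vector bundle of rank $\dim W_1$ over $\Hilb^G_{h_0}(W_0)$.
\end{lemma}

\begin{proof}
The projection $Z\to W_0$ is a closed immersion if and only if $k[W_0]\to k[Z]$ is surjective on the isotypic components of $V$ and $V^*$. This is an open condition. A family satisfies it if and only if it is the graph of an equivariant map from a family in $W_0$ to $W_1$, and such maps form a vector bundle of rank $\dim W_1$.

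On any $Z$, the $v_i$ span a space of dimension at most $h_0(V^*)=n$, and so do the $\xi_i$. Hence some translate of $Z$ is contained in $W_0$.
\end{proof}

As $H$ is connected, it preserves every irreducible component of $\HH$. So the lemma reduces all our theorems to the case $W=W_0$, \emph{which we assume from now on}.

\subsection{Raising the rank}\label{induction}

In this subsection $G$ is $GL(V)$, $Sp(V)$ or $O(V)$. In the first case put $\VV=V\oplus V^*$, with its natural symplectic form. In the other cases put $\VV=V$. Choose a symplectic basis of $\VV$, or an orthonormal one for $O(V)$. A point of $W$ is then an endomorphism $w$ of $\VV$, the letters are the images of the basis vectors, and $\nu(w)=w^*w$.

We group the letters into $\rho$ \emph{levels}. Level $j$ is $\{v_j,\xi_j\}$ for $GL_n$, it is $\{v_{2j-1},v_{2j}\}$ for $Sp_n$, and it is $\{v_j\}$ for $O_n$. Write $\VV=\VV_1\perp\VV'$, where $\VV_1$ corresponds to level $1$. Let $G'$, $W'$ and $\HH'$ be the objects attached to $\VV'$.

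Let $M\subset W$ be the closure of $\{\tau g\mid\tau\in k^*,\ g\in G\}$, with its reduced structure. On $M$ we have $A^*A=AA^*=z\cdot\mathrm{id}$ for a function $z$. The morphism $z:M\to\mathbb A^1$ is flat, and its fiber over $1$ is $G$. We let $G$ act on $M$ on the left and $G'$ on the right.

\begin{proposition}\label{Phi}
Let $\mathcal Z'\subset S\times W'$ be a flat family of $G'$-stable closed subschemes whose Hilbert function $h'$ takes the value $1$ on the trivial module. Then $(A,w')\mapsto A\circ(\mathrm{id}\oplus w')$ identifies $(M\times\mathcal Z')/\!/G'$ with a flat family of $G$-stable closed subschemes of $W$ over $\mathbb A^1\times S$. Its Hilbert function is
$$h(N)=\sum_{N'}[N:N']\,h'(N').$$
\end{proposition}

\begin{proof}
The algebra of the quotient is a direct summand of $k[M]\otimes\mathcal O_{\mathcal Z'}$, so it is flat over $\mathbb A^1\times S$.

Let $\mathrm{pr}_1$ and $\mathrm{pr}'$ be the projections of $\VV$ onto $\VV_1$ and $\VV'$. By the First Fundamental Theorem for $G'$, this algebra is generated over $\mathcal O_S$ by the entries of $A|_{\VV_1}$, of $Aw'$, of $w'^*w'$ and of $A\,\mathrm{pr}'A^*$. The first two give the coordinates of $W$. The entries of $w'^*w'$ lie in $\mathcal O_S$ by the assumption on $h'$. Finally $A\,\mathrm{pr}'A^*=z-A\,\mathrm{pr}_1A^*$. So the quotient is a closed subscheme of $\mathbb A^1\times S\times W$.

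Its $G$-invariants are functions on $\mathbb A^1\times S$, because $\nu$ takes the value $z(\mathrm{id}\oplus w'^*w')$. Hence the modules of covariants are locally free of finite rank. The fibers over $z=1$ are the schemes $G\times^{G'}Z'$, and Frobenius reciprocity gives the ranks.
\end{proof}

We denote the members of this family by $\Phi(z,Z')$. In particular we get a morphism $\Phi:\mathbb A^1\times\HH'\to\HH$.

\subsection{The nullcone}\label{nullcone}

From here until section \ref{secSO}, $G$ is $GL_n$ or $Sp_n$. There are $2\rho$ letters, which we order by level.

For a set $J$ of letters, let $y_J$ be their exterior product in $\Lambda\VV$, and let $\bar y_J$ be its primitive part. We also use juxtaposition: $v_1\xi_2\eta$ stands for $v_1\wedge\xi_2\wedge y_\eta$, or for the underlying set. The \emph{type} of $J$ is its cardinality for $Sp_n$. For $GL_n$ it is the pair $(a,b)$ formed by the numbers of vectors and of covectors in $J$. The $\bar y_J$ of a given type take their values in one simple $G$-module.

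Let $Q_{il}$ be the pairing of the letters $i$ and $l$, and let $\Omega\in\Lambda^2\VV$ be the invariant bivector. The contraction of $y_J$ is $\sum\pm Q_{il}\,y_{J\setminus\{i,l\}}$. So on the scheme-theoretic nullcone $\nu^{-1}(0)$, each $y_J$ is primitive, and it vanishes if $|J|>\rho$. Since $\Lambda^{\rho+2}\VV=\Omega^2\wedge\Lambda^{\rho-2}\VV$, we also have on all of $W$
\begin{equation}\label{contraction}
\sum_{\{i,l\}\subset J}\pm\,Q_{il}\,\bar y_{J\setminus\{i,l\}}=0\qquad\text{if }|J|=\rho+2.
\end{equation}

\begin{lemma}\label{transport}
\begin{enumerate}
\item Every linear relation among the $y_J$ that holds on $Z'$ holds on $\Phi(z,Z')$.
\item If $Z'$ lies in the nullcone, then $y_J=0$ on $\Phi(z,Z')$ for every set $J$ of $\rho$ letters of level $>1$.
\item Let $G=GL_n$, and let $Z''$ lie in the nullcone for $GL_{n-2}$. Then $v_2\xi_2\eta=-z\,v_1\xi_1\eta$ on $\Phi(0,\Phi(z,Z''))$ for every set $\eta$ of $n-2$ letters of level $>2$.
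\end{enumerate}
\end{lemma}

\begin{proof}
If $J$ consists of letters of level $>1$, then $y_J$ is the image under $A$ of the corresponding product on $Z'$. This gives (1) and (2).

For (3), write $\Omega=\Omega_1+\Omega'$ and $\Omega'=\Omega_2+\Omega''$. The two monoid elements satisfy $A\Omega=0$ and $A'\Omega'=z\Omega'$. The product $\eta''$ on $Z''$ is primitive of middle degree, so $\Omega''\wedge\eta''=0$. Therefore
$$v_2\xi_2\eta=AA'(\Omega'\wedge\eta'')=z\,A\Omega'\wedge y_\eta=-z\,A\Omega_1\wedge y_\eta=-z\,v_1\xi_1\eta.\qedhere$$
\end{proof}

We now recall the structure of $\NN=k[\nu^{-1}(0)]$; see \cite{Ho} and, for standard monomials, \cite{BV}. Let $U\subset G$ be a maximal unipotent subgroup, and let $p_J\in\NN^U$ be the highest weight coordinate of $y_J$. It is a minor in the vectors of $J$, multiplied for $GL_n$ by a minor in its covectors.

Write $J\preceq J'$ if, for every $i\geq0$, the set $J$ has at most as many vectors of index $>i$ as $J'$, and likewise for covectors. A \emph{standard monomial} is a product $p_{I_1}p_{I_2}\cdots$ with sets of vectors $I_1\succeq I_2\succeq\cdots$, multiplied for $GL_n$ by a similar product $p_{I'_1}p_{I'_2}\cdots$ in the covectors. Its \emph{head} is $I_1$, respectively $I_1\cup I_1'$. The standard monomials whose head has at most $\rho$ letters form a basis of $\NN^U$.

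Let $\epsilon$ be a set of $\rho$ letters. The basis elements whose head has type at most that of $\epsilon$ span a subring of $\NN^U$. It is the multihomogeneous coordinate ring of a flag variety $\mathcal F$ of $H$. The basis elements whose head is not $\preceq\epsilon$ span a prime ideal $\pp_\epsilon\subset\NN^U$, which defines a $B$-stable Schubert variety $X_\epsilon\subset\mathcal F$. The dimension of $X_\epsilon$ depends only on the type of $\epsilon$ and the sum of its indices.

\begin{definition}
A set of letters is \emph{admissible} if, for $0\leq j\leq\rho$, it has at most $\rho-j$ letters of level $>j$. A \emph{$j$-tail} is an admissible set which consists of exactly $\rho-j$ letters of level $>j$. For $GL_n$, a \emph{path} is a set with exactly one letter of each level. For $Sp_n$, the only \emph{path} is $\{v_2,v_4,\dots,v_n\}$.
\end{definition}

A set $J$ is admissible if and only if $J\preceq\epsilon$ for some path $\epsilon$. For $GL_n$ one may take the path having the same vectors as $J$, or the one having the same covectors.

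For each simple module $N$, the standard monomials with admissible head and with the highest weight of $N$ are $\dim N$ in number. Indeed, after reversing the alphabet they are the tableaux of King \cite{Ki} and of Stembridge \cite{St}.

\section{The fixed point and its tangent space}\label{secfix}

\subsection{Fixed points for the action of a Borel subgroup}\label{fixed}

Define $[Z_0]\in\HH$ recursively by $Z_0=\Phi(0,Z_0')$. For $1\leq j<\rho$, let $\rr_j\subset\NN$ be the ideal generated by the coordinates of the $y_J$, where $J$ runs over the sets of $\rho-j+1$ letters of level $>j$.

\begin{proposition}\label{unique}
The ideal of $Z_0$ in $\NN$ is $\sum_j\rr_j$. The standard monomials with admissible head form a basis of $k[Z_0]^U=\NN^U/\bigcap_\epsilon\pp_\epsilon$, where $\epsilon$ runs over the paths. The point $[Z_0]$ is the only $B$-fixed point of $\HH$.
\end{proposition}

\begin{proof}
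The ideal $\sum\rr_j$ vanishes on $Z_0$ by Lemma \ref{transport}, and it contains every standard monomial whose head is not admissible. The count above shows that the other standard monomials remain independent on $Z_0$. This proves the first two assertions, and also that $Z_0$ is $B$-stable.

Let $K\subset\NN^U$ be the ideal of highest weight vectors of another $B$-fixed point. Fix a type of paths, with its flag variety $\mathcal F$. Then $K$ defines a $B$-stable subscheme of $\mathcal F$. It has the same multigraded Hilbert polynomial as the union of the $X_\epsilon$ over the paths of this type, and this union is equidimensional.

The ring $H^*(\mathcal F,\mathbb Q)$ is generated by divisor classes, so the two top-dimensional cycles have the same class. Both are sums of Schubert varieties, hence they are equal. Thus $K\subset\pp_\epsilon$ for every path $\epsilon$. Since the Hilbert functions agree, $K=\bigcap\pp_\epsilon$.
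\end{proof}

\subsection{The tangent space}

\begin{lemma}\label{dgamma}
If $\phi\in T_{[Z_0]}\HH$, then $\phi(Q_{il})=0$ unless $\{i,l\}$ is level $1$.
\end{lemma}

\begin{proof}
Suppose that $\{i,l\}$ is not level $1$, and let $J'$ consist of the first $\rho$ letters other than $i$ and $l$. This set meets level $1$ and lies among the first $\rho+2$ letters, so it is admissible. Apply $\phi$ to \eqref{contraction} with $J=J'\cup\{i,l\}$, and take the coefficient of $\bar y_{J'}$.
\end{proof}

It remains to study the kernel $\Theta=\Hom^G_{\NN}(\sum\rr_j,k[Z_0])$ of $d\gamma$. A weight vector $\phi\in\Theta$ for $T$ maps each inadmissible $y_J$ to a multiple of a single admissible $y_{J'}$ of the same type, and $J'$ is determined by the weight.

\begin{proposition}\label{tangent}
Let $\phi\in\Theta$ be a non-zero weight vector, let $j$ be maximal with $\phi(\rr_j)\neq0$, and let $\pi$ be level $j+1$.
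\begin{enumerate}
\item There is a pair $\pi'\neq\pi$ of letters of level $\leq j+1$ such that $\phi(\pi\eta)=c\,\pi'\eta$ for all $(j+1)$-tails $\eta$. The scalar $c$ depends only on the type of $\eta$, and it is non-zero for some type.
\item Either $\pi'$ meets $\pi$, or $\pi'$ is level $j$.
\item If $G=GL_n$ and $\pi'$ has a letter of level $<j$, then $c$ does not depend on the type.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Modulo $\sum_{i>j}\rr_i$, the ideal $\rr_j$ is generated by the products $\pi\eta$. So $\phi(p_{\pi\eta})$ is a non-zero multiple of $p_{J'}$ for some tail $\eta$ and some admissible $J'$. Let $\eta'$ be the set of letters of $J'$ of level $>j+1$. We first prove that $\eta'=\eta$.

On the matrices of rank at most $d$, any two exterior products of $d$ columns are proportional. Generic determinantal ideals are radical, so for a tail $\eta_1$ of the same type as $\eta$ we get $y_\eta\otimes y_{\eta_1}\equiv y_{\eta_1}\otimes y_\eta$ modulo $\rr_{j+1}$. Wedging the first factor with $\pi$ and applying $\phi$ gives
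\begin{equation}\label{exchange}
\phi(p_{\pi\eta})\,p_{\eta_1}=\phi(p_{\pi\eta_1})\,p_\eta .
\end{equation}

For $Sp_n$ the ring $k[Z_0]^U$ is a domain, so $\phi(p_{\pi\eta_1})\neq0$ for all tails $\eta_1$. Each letter of level $>j+1$ belongs to one tail and is absent from another. Hence the weight of $\phi$ does not involve these letters, and $\eta'=\eta$.

For $GL_n$, let $(a-1,b-1)$ be the type of $\eta$. If $I$ is a set of $a$ vectors of level $>j+1$, then $p_Ip_{\pi\eta}\in\rr_{j+1}$, so $p_Ip_{J'}=0$ on $Z_0$. Thus a path $\epsilon\succeq J'$ has at most $a-1$ vectors of level $>j+1$. Likewise it has at most $b-1$ covectors of level $>j+1$, and so both bounds are attained. Apply this to the paths having the same vectors, or the same covectors, as $J'$. It shows that $\eta'$ is a tail of type $(a-1,b-1)$.

Now take $\eta_1=\eta'$ in \eqref{exchange}. The left side is not in $\pp_\epsilon$ when $\epsilon\succeq J'$, so $\phi(p_{\pi\eta'})\neq0$. A letter of $\eta'\setminus\eta$ would occur twice in this element, which is impossible. Hence $\eta'=\eta$.

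So $J'=\pi'\cup\eta$, and by weights $\phi(\pi\eta)=c_\eta\,\pi'\eta$ for every tail $\eta$. Let $\eta_1$ be the smallest tail of the type of $\eta$ for the order $\preceq$. Then $p_{\pi'\eta}p_{\eta_1}=p_{\pi'\eta_1}p_\eta$ on $Z_0$, and this element is non-zero. So \eqref{exchange} gives $c_\eta=c_{\eta_1}$.

(2) Suppose that $\pi'\cap\pi=\emptyset$, and wedge the equation $\phi(\pi\eta)=c\,\pi'\eta$ with a letter $l\in\pi$. It follows that $\pi'\cup\{l\}\cup\eta$ is not admissible. The only condition that it can violate is the one on the letters of level $>j-1$. So $\pi'$ is level $j$.

(3) By symmetry we may assume that $\pi'=v_i\xi_{j+1}$ with $i<j$. Rename the levels $i,j,j+1,j+2$ as $1,2,3,4$. Let $\eta$ be a $(j+2)$-tail, and let $c_+$ and $c_-$ be the scalars for the tails $v_4\eta$ and $\xi_4\eta$. It suffices to show that $c_+=c_-$.

Write $p_{st}$ for the highest weight minor of $v_s$, $v_t$ and the vectors of $\eta$. Define $q_{st}$ similarly with covectors. Then
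\begin{equation}\label{plucker}
p_{13}p_{24}=p_{12}p_{34}+p_{14}p_{23}.
\end{equation}
Wedging with $\xi_2$ and with $v_2$ gives
$$\phi(p_{34}q_{23})=c_+p_{14}q_{23},\qquad \phi(p_{23}q_{34})=-c_-p_{12}q_{34}.$$
By weights, $\phi(p_{24}q_{23})=0$ and $\phi(p_{23}q_{23})=-c_0\,p_{12}q_{23}$ for some scalar $c_0$.

Computing $\phi(p_{23}q_{23}q_{34})$ in two ways gives $(c_0-c_-)p_{12}q_{34}q_{23}=0$. Applying $\phi$ to the product of \eqref{plucker} with $q_{23}$ gives $(c_+-c_0)p_{14}p_{12}q_{23}=0$. Both monomials are standard with admissible head, so $c_+=c_0=c_-$.
\end{proof}

\subsection{The symplectic group}

\begin{theorem}\label{thmSp}
In situation \ref{sitSp}, the scheme $\HH$ is smooth and irreducible. In particular, $\gamma:\HH\to W/\!/G$ is a resolution of singularities.
\end{theorem}

\begin{proof}
For a given $j$, Proposition \ref{tangent} allows $4j+1$ pairs $\pi'$, and each contributes at most one dimension. With Lemma \ref{dgamma} we obtain
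$$\dim T_{[Z_0]}\HH\leq1+\sum_{j=1}^{\rho-1}(4j+1)=\binom{2\rho}{2}=\dim\HHm .$$
By Proposition \ref{unique}, every non-empty closed $H$-stable subset contains $[Z_0]$. This applies to $\HHm$, so $\HH$ is smooth at $[Z_0]$. It then shows that the singular locus is empty and that there is no other component.
\end{proof}

\section{The action of \texorpdfstring{$GL_n$}{GLn}}\label{secGL}

\subsection{Setting and main result}

Consider the following triangular array. Its \emph{vertices} are the pairs $(a,b)$ with $a,b\geq1$ and $a+b\leq n$, together with an apex $o$. The vertex $(a,b)$ lies in \emph{row} $n+1-a-b$, and $o$ forms row $0$.

For each vertex $(a,b)$ with $a+b<n$ there is an \emph{edge} $e$ joining $e^+=(a+1,b)$ and $e^-=(a,b+1)$. The two vertices \emph{opposite} to $e$ are $(a,b)$ and $(a+1,b+1)$, where the latter is read as $o$ when $e$ lies in row $1$. There are $\binom{n-1}{2}$ edges. Two vertices are \emph{adjacent} if one of them is opposite to an edge containing the other.

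Removing a set $D$ of edges cuts the rows into \emph{segments}; the apex counts as a segment. A segment, or any of its vertices, is \emph{blocked} if the segment contains a vertex opposite to an edge of $D$. Let $\kappa(D)$ be the number of blocked segments. We call $D$ \emph{saturated} if it contains every edge whose two opposite vertices are blocked.

\begin{theorem}\label{thmGL}
In situation \ref{sitGL}, the following hold.
\begin{enumerate}
\item The scheme $\HH$ is reduced and connected.
\item Its irreducible components $\HH_D$ are in bijection with the saturated sets $D$, and $\HH_\emptyset=\HHm$.
\item Each $\HH_D$ is smooth of dimension $n(n_1+n_2-n)+3|D|-\kappa(D)$.
\item The number of components lies between $2^{\lfloor n(n-1)/6\rfloor}$ and $2^{(n-1)(n-2)/2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $n=3$ there is a single edge. We recover the two smooth components of dimensions $3n_1+3n_2-9$ and $3n_1+3n_2-8$ found in \cite{LT}. For $n=n_1=n_2=4$ there are six components, of dimensions $16$, $17$, $18$, $18$, $20$ and $20$.
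\end{remark}

\subsection{Coordinates and a quadratic cone}

Near $[Z_0]$, the admissible $\bar y_J$ of each type form a basis of the corresponding module of covariants of the universal family. For a vertex $s=(a,b)$ in row $j\geq1$, choose a $(j+1)$-tail $\eta$ of type $(a-1,b-1)$. Taking primitive parts, expand
\begin{multline}\label{expansion}
v_{j+1}\xi_{j+1}\eta=z_s\,v_j\xi_j\eta+u_s\,v_j\xi_{j+1}\eta+\bar u_s\,v_{j+1}\xi_j\eta\\
+\sum_{i<j}\big(t_{ij}\,v_i\xi_{j+1}\eta+\bar t_{ij}\,v_{j+1}\xi_i\eta\big)+\cdots .
\end{multline}
Put $z_o=\xi_1(v_1)$. These functions are $T$-eigenvectors and vanish at $[Z_0]$.

By Proposition \ref{tangent}, their differentials do not depend on $\eta$, and those of $t_{ij}$ and $\bar t_{ij}$ do not depend on $s$. By the same proposition and Lemma \ref{dgamma}, they embed $T_{[Z_0]}\HH$ in the vector space $\TT$ with coordinates $z_s,u_s,\bar u_s,t_{ij},\bar t_{ij}$. This space has dimension $n^2+3\binom{n-1}{2}$.

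For an edge $e$, put $z_e=z_{e^+}-z_{e^-}$, and define $u_e$ and $\bar u_e$ in the same way. Let $\GG\subset\TT$ be the subscheme defined by
\begin{equation}\label{quadrics}
z_sz_e=z_su_e=z_s\bar u_e=0\qquad\text{for $s$ opposite to $e$.}
\end{equation}
As a set, $\GG$ is the union of the linear spaces
$$\GG_D=\{z_e=u_e=\bar u_e=0\text{ for }e\notin D,\quad z_s=0\text{ for $s$ blocked}\}.$$

\begin{lemma}\label{cone}
The scheme $\GG$ is reduced. Its irreducible components are the $\GG_D$ with $D$ saturated, and $\dim\GG_D=n^2+3|D|-\kappa(D)$. There are at least $2^{\lfloor n(n-1)/6\rfloor}$ of them.
\end{lemma}

\begin{proof}
We have $\GG_D\subset\GG_{D'}$ if and only if $D\subset D'$ and the vertices opposite to the edges of $D'$ are blocked for $D$. This gives the list of components. The dimension formula is immediate.

There are $\lfloor n(n-1)/6\rfloor$ vertices in the rows congruent to $2$ modulo $3$. For such a vertex $s$, let $e(s)$ be the opposite edge in the preceding row. For each of these vertices, choose either $z_s=1$ or $u_{e(s)}=1$, and let all the other $z_s$, $u_e$, $\bar u_e$ be zero. The resulting points lie in $\GG$. Since $z_su_{e(s)}=0$ on $\GG$, no two of them lie on the same component.

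We turn to reducedness. Take the $u_e$ and $\bar u_e$ as part of a coordinate system. Then $k[\GG]$ is graded by the monomials in the coordinates other than the $z_s$. The piece of a given monomial is the ring
$$R_X=k[z_s]/(z_sz_e\text{ for $s$ opposite to }e,\quad z_s\text{ for }s\in X),$$
where the set of vertices $X$ depends only on the support of the monomial. So it suffices to show that each $R_X$ is reduced.

The adjacent pairs in rows $j$ and $j+1$ cover all the vertices of these rows. They form a zigzag, or a star if $j=0$, and successive pairs have the same product in $R_X$. Hence this product is annihilated by $z_e$ for every edge $e$ in rows $j-1,\dots,j+2$. In a monomial divisible by it, the remaining factors in these four rows can therefore be moved freely along their rows.

Call a \emph{run} of a monomial $\mathbf m$ a maximal interval of rows that all occur in $\mathbf m$. Call a run \emph{linked} if $\mathbf m$ contains an adjacent pair in it. Repeating the previous argument, we see that the class of $\mathbf m$ depends only on its linked runs, its degrees in their rows, and its factors outside them. Let $\Sigma(\mathbf m)$ be the union of the rows of the linked runs and of the support of $\mathbf m$. If $\Sigma(\mathbf m)$ meets $X$, then $\mathbf m=0$ in $R_X$.

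Let $\Sigma=\Sigma(\mathbf m)$ be disjoint from $X$. Consider the points at which $z_s$ is non-zero exactly for $s\in\Sigma$, and is constant along each row of a linked run. They form a torus contained in $\Spec\,R_X$. A monomial $\mathbf m'$ is non-zero on this torus only if $\Sigma(\mathbf m')\subset\Sigma$. Distinct classes with $\Sigma(\mathbf m')=\Sigma$ restrict to distinct characters. So a non-zero combination of classes does not vanish on the torus attached to a minimal $\Sigma$ occurring in it, and it is not nilpotent.
\end{proof}

\subsection{Smooth families}

Let $E$ and $F$ be the $n$-dimensional spaces spanned by the vector letters and by the covector letters. We view an element of $\Lambda^aE\otimes\Lambda^bF$ as a linear combination of the $y_J$ of type $(a,b)$.

\begin{definition}
A \emph{configuration of depth $j$}, for $0\leq j<n$, consists of the following data.
\begin{itemize}
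\item Subspaces $E_s\subset E$ and $F_s\subset F$ for the vertices $s$ of rows $0,\dots,j$. Their codimension is the row of $s$, they increase with $(a,b)$, and they are constant along row $j$, say equal to $E^j$ and $F^j$.
\item A set $S$ of pairwise non-adjacent vertices in rows $1,\dots,j-1$, such that the subspaces agree at the two ends of every edge opposite to a vertex of $S$. For $s\in S$, the neighbouring rows thus give well-defined subspaces $E_s^-\subset E_s\subset E_s^+$ and $F_s^-\subset F_s\subset F_s^+$.
\item For each $s\in S$, a tensor $A_s=x\otimes f-z\,x'\otimes f'$ with $z\in k$. Here $x$, $x'$, $f$, $f'$ represent generators of $E_s/E_s^-$, $E_s^+/E_s$, $F_s/F_s^-$, $F_s^+/F_s$ respectively.
\item A point $[Z^j]$ in the zero fiber of the Hilbert-Chow morphism for $GL_{n-j}$, whose letters span $E^j$ and $F^j$.
\end{itemize}
For a vertex $s=(a,b)$, define $N_s\subset\Lambda^aE\otimes\Lambda^bF$ as follows. If $s\in S$, put $N_s=A_s\wedge(\Lambda^{a-1}E_s^-\otimes\Lambda^{b-1}F_s^-)$. For the other vertices of rows $1,\dots,j$, put $N_s=\Lambda^aE_s\otimes\Lambda^bF_s$. In the rows $>j$, let $N_s$ be the space of relations of type $s$ that hold on $Z^j$.
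\end{definition}

\begin{lemma}\label{config}
For every configuration, the subscheme of the nullcone defined by the $N_s$ has Hilbert function at least $h_0$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. Fix a simple module whose highest weight has $\ell_1$ positive and $\ell_2$ negative entries. Only the $N_t$ with $t\leq(\ell_1,\ell_2)$ contribute to its isotypic component in the ideal. If $\ell_1=n$ or $\ell_2=n$ there is no such $t$, and we are done. Otherwise choose a vertex $s\geq(\ell_1,\ell_2)$ in row $1$.

We may change the configuration outside the rectangle $\{t\leq s\}$. Remove from $S$ the vertices outside the rectangle, and give each outside vertex the subspaces of the nearest vertex of the rectangle in its row. The result is again a configuration, and it is constant along row $1$.

Suppose that $s\notin S$. The rows $\geq2$ form a configuration of depth $j-1$ in $(E_s,F_s)$, which defines a scheme $Z'$. By Lemma \ref{transport}, the $N_t$ with $t\leq s$ vanish on $\Phi(0,Z')$.

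Suppose that $s\in S$. Then row $2$ is constant and does not meet $S$. The rows $\geq3$ form a configuration of depth $j-2$ in $(E_s^-,F_s^-)$, which defines a scheme $Z''$. Take $x',f'$ as the letters of level $1$ and $x,f$ as those of level $2$. By Lemma \ref{transport}, the $N_t$ with $t\leq s$ vanish on $\Phi(0,\Phi(-z,Z''))$.

In both cases, the scheme that we constructed has Hilbert function at least $h_0$, by induction and Proposition \ref{Phi}.
\end{proof}

\begin{proposition}\label{families}
For every set of edges $D$ there is a morphism from a smooth pointed variety to $(\HH,[Z_0])$ whose differential is an isomorphism onto $\GG_D$. The same holds for $\GG_D\cap\{z_o=0\}$, with a morphism to $\gamma^{-1}(0)$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$ we have $\HH=\mathbb A^1$.

\emph{Case 1: $D$ has no edge in row $1$.} Let $U_1\subset H$ be the group of substitutions $v_l\mapsto v_l+c_lv_1$ and $\xi_l\mapsto\xi_l+\bar c_l\xi_1$, for $l>1$. Consider
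$$U_1\times\mathbb A^1\times\HH'\to\HH,\qquad(g,z,[Z'])\mapsto g\cdot\Phi(z,Z').$$
Lemma \ref{transport} gives its differential at $(1,0,[Z_0'])$. The factor $\mathbb A^1$ gives $z_o$. The group $U_1$ gives the $t_{1l}$, the $\bar t_{1l}$, and constant values of $u$ and $\bar u$ along row $1$. The coordinate $z_o'$ of $\HH'$ gives the constant value $-z_o'$ of $z$ along row $1$. The other coordinates of $\HH'$ are shifted by one level.

It therefore suffices to compose with the morphism that induction provides for $D$, viewed in the array for $n-1$. Setting $z=0$ gives the second assertion.

\emph{Case 2: $D$ has an edge in row $1$.} Then $o$ is blocked. Let $j\geq2$ be the first row without an edge of $D$. This row is a single segment, and it is blocked by an edge of row $j-1$.

Let $S$ be the set of unblocked vertices in rows $1,\dots,j-1$. No edge opposite to a vertex of $S$ lies in $D$. If two vertices of $S$ were adjacent, following the zigzag would show that their two rows are unblocked and contain no edge of $D$. This contradicts the choice of $j$.

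Consider the systems $(E_s)$ of depth $j$ that agree across all edges outside $D$. Choose the subspaces by increasing $a$, and for fixed $a$ by decreasing $b$. The $E_{(1,b)}$ form a partial flag. Each later $E_{e^+}$ in a row $<j$ has to lie between the subspaces at the two vertices opposite to $e$. So it varies in a projective line, on which $E_{e^-}$ is a marked point. These systems thus form a tower of $\mathbb P^1$-bundles over a partial flag variety, with one story for each edge of $D$ in the rows $<j$. The same holds for the $(F_s)$.

Take the product of the following varieties: the two towers; one affine line for each segment contained in $S$, giving the scalar $z$ in $A_s$; and the family in the zero fiber for $GL_{n-j}$ that induction provides for the edges of $D$ in the rows $>j$. The base point is given by the coordinate subspaces, by $z=0$, and by the fixed point for $GL_{n-j}$. Near it, choose local frames of all the subspaces, equal to the letters at the base point. We obtain a smooth family of configurations.

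At the base point the $N_s$ generate the ideal of $Z_0$. So each module of covariants of the family of subschemes defined by the $N_s$ has fiber of dimension $h_0$ at that point. Its generic rank is at least $h_0$ by Lemma \ref{config}. Hence all these modules are free over the local ring, and after shrinking we get a morphism to $\gamma^{-1}(0)$.

We read off its differential from \eqref{expansion}. The two partial flags give the $t_{il}$ and $\bar t_{il}$ with $i\leq j$, and the values of $u$ and $\bar u$ at one end of each row $\leq j$. The stories attached to $e$ give $u_e$ and $\bar u_e$. The affine lines give the $z_s$ for $s\in S$. The last factor gives the remaining coordinates. So the differential is an isomorphism onto $\GG_D$.
\end{proof}

All coordinate axes of $\TT$ lie in $\GG$. Hence $T_{[Z_0]}\HH=\TT$, and by Lemma \ref{cone} the tangent cone of $\HH$ at $[Z_0]$ contains the scheme $\GG$.

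\subsection{Obstructions}

\begin{proposition}\label{obstruction}
The tangent cone of $\HH$ at $[Z_0]$ is equal to $\GG$.
\end{proposition}

\begin{proof}
We must show that the quadrics \eqref{quadrics} vanish on the tangent cone. Let $e$ be an edge in row $j$, and let $s$ be opposite to $e$. Put $z=z_s$ and $u_\pm=u_{e^\pm}$. Let $T'\subset T$ be the common kernel of the weights of $z$ and of $u_\pm$.

We first show that $zu_+=zu_-$ near $[Z_0]$ on the fixed subscheme $\HH^{T'}$, for suitable choices of the tails in \eqref{expansion}. On $\HH^{T'}$, an expansion involves only terms of the same $T'$-weight. If $s\neq o$, then $\HH^{T'}\subset\gamma^{-1}(0)$, so there is no need to take primitive parts. In each case below, $\eta$ is a tail of the appropriate type that follows the renamed levels.

\emph{(i) The vertex $s$ lies in row $j+1$.} Rename the levels $j,j+1,j+2$ as $1,2,3$. For some function $c$, the expansions read
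\begin{gather*}
v_3\xi_3\eta=z\,v_2\xi_2\eta+c\,v_1\xi_2\eta,\\
v_2\xi_2v_3\eta=u_+\,v_1\xi_2v_3\eta,\qquad v_2\xi_2\xi_3\eta=u_-\,v_1\xi_2\xi_3\eta .
\end{gather*}
Wedging the first one with $v_3$ and with $\xi_3$ gives $zu_++c=0$ and $zu_-+c=0$.

\emph{(ii) The vertex $s$ lies in row $j-1\geq1$.} Rename the levels $j-1,\dots,j+2$ as $1,\dots,4$, and use the notation of \eqref{plucker}. For some functions $c$ and $z'$ we have
\begin{equation}\label{two}
p_{23}q_{23}=(z\,p_{13}+c\,p_{12})\,q_{13},\qquad p_{24}q_{23}=z'\,p_{14}q_{13}.
\end{equation}
We also have $v_3\xi_3v_4\eta=u_+v_2\xi_3v_4\eta$ and $v_3\xi_3\xi_4\eta=u_-v_2\xi_3\xi_4\eta$. Wedging the first of these with $\xi_1$, and the second with $v_2$ and with $v_1$, gives
$$p_{34}q_{13}=u_+p_{24}q_{13},\qquad p_{23}q_{34}=0,\qquad p_{13}q_{34}=u_-p_{12}q_{34}.$$
Multiplying the first equation of \eqref{two} by $q_{34}$ now yields $(zu_-+c)\,p_{12}q_{34}q_{13}=0$. Computing $p_{23}p_{24}q_{23}$ from both equations of \eqref{two}, and using \eqref{plucker}, yields
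$$(z\,p_{13}+c\,p_{12})\,p_{24}q_{13}=z'(p_{13}-u_+p_{12})\,p_{24}q_{13}.$$
The monomials in these two identities are standard with admissible head, so they are part of a basis. Hence $z=z'$ and $zu_-=-c=zu_+$.

\emph{(iii) The vertex $s$ is the apex.} The only pairings that can be non-zero are $z=\xi_1(v_1)$ and $c=\xi_1(v_2)$. For a $2$-tail $\eta$, equation \eqref{contraction} for $v_1\xi_1v_2\xi_2\eta$ reads $z\,v_2\xi_2\eta=c\,v_1\xi_2\eta$ on primitive parts. So $zu_t=c$ for every vertex $t$ of row $1$.

Now embed the formal neighbourhood of $[Z_0]$ in $\TT$, equivariantly for $T$. By what precedes, its ideal contains a $T$-eigenvector whose quadratic part $f$ is congruent to $z_su_e$ modulo the coordinates that are not $T'$-invariant. There is no linear part, because $T_{[Z_0]}\HH=\TT$. Thus $f$ vanishes on the tangent cone, and hence on $\GG$. It is therefore a combination of those quadrics \eqref{quadrics} that have the weight of $z_su_e$. These are the $z_{s'}u_{e'}$ with $s'$ in the row of $s$ and $e'$ in row $j$, and they involve only $T'$-invariant coordinates. So $f=z_su_e$.

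By symmetry, $z_s\bar u_e$ also vanishes on the tangent cone. Finally, the cone is stable under the substitution $\xi_j\mapsto\xi_j+\xi_{j+1}$, which belongs to $B$. By \eqref{expansion}, this substitution or its inverse sends $u_t$ to $u_t+z_t$ for every $t$ in row $j$. It fixes $z_s$ by weights. Hence $z_sz_e$ vanishes on the cone.
\end{proof}

\subsection{Proof of the main result}

We prove Theorem \ref{thmGL}. For $D$ saturated, Proposition \ref{families} gives a smooth formal subscheme $P_D$ of $\HH$ at $[Z_0]$, with tangent space $\GG_D$. None of these contains another.

The tangent cone of their reduced union contains $\GG$, which is the tangent cone of $\HH$. Hence this union is the whole formal neighbourhood of $[Z_0]$. In particular, $\HH$ is reduced at $[Z_0]$, and its formal branches there are the $P_D$.

The one-parameter subgroup that multiplies the letters of level $j$ by $\tau^j$ has positive weights on all the coordinates of $\TT$. So every irreducible component of $\HH$ through $[Z_0]$ is locally the spectrum of a positively graded domain. Its completion is then a domain, so the component has a single branch $P_D$, and it is smooth at $[Z_0]$.

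Every non-empty closed $H$-stable subset contains $[Z_0]$. We apply this to the irreducible components, to their singular loci, and to the non-reduced locus. It follows that $\HH$ is connected and reduced, and that its components are smooth and correspond to the saturated sets.

The family for $D=\emptyset$ is obtained from Case 1 alone. It contains general fibers of $\nu$, so $\HH_\emptyset=\HHm$. The dimensions and the bounds follow from Lemmas \ref{cone} and \ref{reduction}. \qed

\section{The action of \texorpdfstring{$SO_n$}{SOn}}\label{secSO}

\subsection{Setting and main result}

\begin{theorem}\label{thmSO}
In situation \ref{sitSO}, the main component $\HHm$ is smooth if and only if $n\leq6$.
\end{theorem}

Put $Y=\HHm$, and let $y\in Y$ be the point given by $SO_n\subset W$. The open orbit $Hy$ consists of the fibers of $\nu$ with non-degenerate Gram matrix. The orbit $Ty$ consists of those for which this matrix is moreover diagonal. Let $Y_T$ be the closure of $Ty$.

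The stabilizer of $y$ in $T$ is $\Gamma=T\cap SO_n$. We identify the characters $a\mapsto a^\chi$ of $T/\Gamma$ with the lattice $\Lambda$ of integral linear forms $\chi$ on $\mathbb R^n$ whose coefficients all have the same parity. It contains
$$\alpha_0=2x_1,\qquad\alpha_j=2(x_{j+1}-x_j)\ \ (1\leq j<n),\qquad L_I=\sum_{i\in I}x_i-\sum_{i\notin I}x_i,$$
for all $I\subset\{1,\dots,n\}$. A \emph{chamber} is a connected component $C$ of the complement of the hyperplanes $L_I=0$ in $\{0<x_1<\dots<x_n\}$. A set $I$ is \emph{long} or \emph{short} for $C$ according as $L_I$ is positive or negative on $C$.

The simple $O_n$-modules $V_\lambda$ are indexed by the partitions with at most $n$ boxes in the first two columns. The restriction of $V_\lambda$ to $O_{n-1}$ is the sum of the simple modules $V_\mu$ such that $\lambda/\mu$ is a horizontal strip, each taken once; see \cite{Pr}. Tensoring with the determinant replaces the length $\ell$ of the first column by $n-\ell$.

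Let $O_{n-j+1}$ act on the basis vectors $e_j,\dots,e_n$. Iterated restriction gives a basis of $V_\lambda$ indexed by \emph{orthogonal tableaux} $\tab$. These have weakly decreasing rows and strictly decreasing columns, and for each $j$ their first two columns contain at most $n-j+1$ entries $\geq j$. Let $\wt\,\tab$ be the content of $\tab$. Let $\CC_\tab\subset k[O_n]$ be the space of matrix coefficients of the corresponding basis vector, so that $k[O_n]=\bigoplus\CC_\tab$. Multiplication by the determinant maps $\CC_\tab$ to $\CC_{\tab^*}$, where $\tab^*$ is obtained by replacing the first column by its complement.

\subsection{Fixed points for the action of a Borel subgroup}

\begin{lemma}\label{chamber}
Let $C$ be a chamber. The limit $y_C=\lim_{\tau\to0}\tau^x\cdot y$ is the same for all integral points $x\in C$, and it is fixed by $T$. Moreover:
\begin{enumerate}
\item the coordinate ring of $y_C$ is the direct sum of the $\CC_\tab$, placed in weight $\wt\,\tab$, over the tableaux whose first column is short;
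\item the characters $a^{\alpha_0}$ and $a^{L_I}$, for $I$ long, are regular on $Y_T$ at $y_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $V_\lambda$ occurs in $V^{\otimes d}$ exactly for $d\in|\lambda|+2\mathbb N$. So the monoid $M$ for $O_n$ has coordinate ring $\bigoplus_\tab k[\tau^2]\,\tau^{|\tab|}\CC_\tab$, where $|\tab|$ is the number of boxes.

Apply Proposition \ref{Phi} $n$ times, with parameters $\tau_1^2,\dots,\tau_n^2$, and put $a_i=\tau_1\cdots\tau_i$. Consider the subalgebra of $k[T]\otimes k[O_n]$ generated by the $a^{\alpha_j}$ and the coordinates of the vectors $a_i\,ge_i$. By the proposition and the branching rule, it is equal to
$$\bigoplus_\tab k[a^{\alpha_0},\dots,a^{\alpha_{n-1}}]\,a^{\wt\,\tab}\,\CC_\tab .$$

Restriction to $SO_n$ identifies $\CC_\tab$ with $\CC_{\tab^*}$. If the first column $I$ of $\tab$ is short, then $\wt\,\tab^*=\wt\,\tab+L_{I^c}$ and $I^c$ is long. Let $R$ be the algebra generated by the $a^{\alpha_j}$ and by the $a^{L_J}$ with $J$ long. The $R$-subalgebra of $k[T]\otimes k[SO_n]$ generated by the coordinates of the $a_i\,ge_i$ is then $\bigoplus R\,a^{\wt\,\tab}\CC_\tab$, where the sum is over the tableaux with short first column.

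This algebra is free over $R$, so it defines an equivariant morphism $\Spec\,R\to Y_T$. The image of the fixed point is $y_C$. This proves the first assertion and (1).

The function $a^{\alpha_0}$ is an entry of the Gram matrix. For $I$ short, the exterior product $v_I$ is non-zero on $y_C$, because its coordinates span the summand of the one-column tableau $I$. On $a\cdot y$, the Hodge dual of $v_{I^c}$ is $\pm a^{L_{I^c}}v_I$. Both covariants are sections of a vector bundle on $Y_T$, and $v_I$ does not vanish at $y_C$. So their ratio is regular at $y_C$.
\end{proof}

Let $\sigma_C$ be the cone dual to the monoid of characters that are regular on the toric variety $Y_T$ at $y_C$. Lemma \ref{chamber} shows that
\begin{equation}\label{sigma}
\sigma_C\cap\{x_1\leq\dots\leq x_n\}=\overline C .
\end{equation}
Let $r_j$ be the transposition of $j$ and $j+1$, and let $\Delta$ be the set of those $j$ for which $r_j$ fixes $y_C$.

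\begin{lemma}\label{stabilizer}
\begin{enumerate}
\item The points $y_C$ are fixed by $B$, and every non-empty closed $H$-stable subset of $Y$ contains one of them.
\item If $j\in\Delta$, then $\alpha_j$ defines a facet of $C$, we have $n-j=2d+2$ for an integer $d\geq0$, and $I_j=\{j\}\cup\{j+2,\dots,j+2+d\}$ is long.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $x\in C$, the isotropy Lie algebra of $\tau^x\cdot y$ tends to the nilradical of the Lie algebra of $B$. So $y_C$ is fixed by $B$.

Every point of $Y$ is the limit of a $k(\!(\tau)\!)$-point of $Hy$. The Gram matrix of this point can be diagonalized by an element of $GL_n(k[\![\tau]\!])$. Hence $Y=H\cdot Y_T$. A non-empty closed $H$-stable subset thus contains a $T$-fixed point of $Y_T$. Such a point is the limit of $\tau^x\cdot y$ for a general positive $x$, so it is a permutation of some $y_C$.

(2) The cone $\sigma_C$ is stable under $r_j$. For $x\in C$, the midpoint of $x$ and $r_jx$ is interior to $\sigma_C$. It satisfies all the inequalities of $C$ strictly, except $\alpha_j>0$. So $\alpha_j$ defines a facet.

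Let $\tab$ be the two-column tableau whose entries are $j,j$ and the first $n-j-1$ terms of the sequence $j+2,j+2,j+3,j+3,\dots$. It is orthogonal. Suppose that its first column is short. By Lemma \ref{chamber}, $r_j(\wt\,\tab)$ is then the content of an orthogonal tableau whose shape is that of $\tab$ or of $\tab^*$. Such a tableau has at most two columns and $n-j+1$ entries $\geq j+1$, which is impossible. So the first column of $\tab$ is long.

If $n-j-1=2d$, this column is $\{j\}\cup\{j+2,\dots,j+1+d\}$. It is short, because its complement contains $j+1$ and $d$ larger indices. Hence $n-j$ is even, and the column is $I_j$.
\end{proof}

\subsection{Proof of the main result for \texorpdfstring{$n\geq7$}{n>6}}

The points of $Hy$ fixed by $\Gamma$ are those of $Ty$. So $Y_T$ is an irreducible component of $Y^\Gamma$. If $Y$ were smooth, then $Y^\Gamma$ and $Y_T$ would be smooth, and every cone $\sigma_C$ would be simplicial.

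Put $f_1=x_2+x_3-x_4$ and $f_2=x_5+\dots+x_{n-1}-x_n$. As $n\geq7$, we can choose a general point $x^0$ of the subspace $x_1=f_1=f_2=0$ with $0=x_1^0<x_2^0<\dots<x_n^0$. The forms $L_I$ that vanish at $x^0$ are exactly the $\pm x_1\pm f_1\pm f_2$. Hence there is a chamber $C$ which is given near $x^0$ by
$$x_1>|f_1|+|f_2| .$$
By \eqref{sigma}, the cone $\sigma_C$ coincides with $\overline C$ near $x^0$. So it has four facets through a face of codimension three, and it is not simplicial. Therefore $Y$ is singular. \qed

\subsection{Proof of the main result for \texorpdfstring{$n\leq6$}{n<7}}

Fix a chamber $C$. By Lemma \ref{stabilizer}, it suffices to show that $Y$ is smooth at $y_C$.

\begin{lemma}\label{E8}
The chamber $C$ is the positive cone of a basis $\Pi$ of $\Lambda$, whose elements are among the $\alpha_j$ and the $L_I$. For each $j\in\Delta$, exactly one element $\beta_j$ of $\Pi\setminus\{\alpha_j\}$ is moved by $r_j$. We have $r_j\beta_j=\beta_j+\alpha_j$, and the $\beta_j$ are distinct.
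\end{lemma}

\begin{proof}
Scale the root system $E_8$ so that its roots are the forms $2(\pm x_i\pm x_l)$ and the forms $\pm x_1\pm\dots\pm x_8$ with an even number of minus signs. As $n\leq6$, the subspace $\mathbb R^n\subset\mathbb R^8$ is an intersection of root hyperplanes. The non-zero restrictions of the roots are the $2(\pm x_i\pm x_l)$, the $\pm2x_i$ and the $L_I$, and they generate $\Lambda$. So $C$ is a face of a Weyl chamber. The restrictions of the simple roots that do not vanish on $C$ form the required basis. The elements of $\Lambda$ that are positive on $C$ are thus the non-empty sums of elements of $\Pi$.

Let $j\in\Delta$, with $n-j=2d+2$, and let $I$ contain exactly one of $j$ and $j+1$. If $I$ has more than $d$ elements $\geq j+2$, then $L_I-L_{I_j}\in\sum_i\mathbb N\alpha_i$, so $I$ is long. Otherwise the same applies to $I^c$, so $I$ is short. Hence the only candidates for $\beta_j$ are $L_{I_j}$, $\alpha_{j-1}$ and $\alpha_{j+1}$. Each of them satisfies $r_j\beta=\beta+\alpha_j$.

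At least one candidate lies in $\Pi$. Otherwise we would have $r_j\chi-\chi\in2\mathbb Z\alpha_j$ for all $\chi\in\Lambda$, and this fails for $\chi=L_{I_j}$.

Each difference $L_{I_j}-\alpha_{j\pm1}$ is of the form $L_J$, so it has constant sign on $C$. Therefore $L_{I_j}$ and $\alpha_{j\pm1}$ do not both lie in $\Pi$. Moreover $L_{I_j}-\alpha_{j-1}-\alpha_{j+1}=L_J$, where $J$ contains $j+1$, does not contain $j$, and has $d$ elements $\geq j+2$. This set is short, so $\alpha_{j-1}+\alpha_{j+1}=L_{I_j}+L_{J^c}$ is a sum of two positive elements other than $\alpha_{j\pm1}$. Hence $\alpha_{j-1}$ and $\alpha_{j+1}$ do not both lie in $\Pi$.

The elements of $\Delta$ all have the same parity. So two of the $\beta_j$ can coincide only if $\beta_j=\beta_{j+2}=\alpha_{j+1}$. In that case $L_{I_{j+2}}-\alpha_{j+1}=L_J$, where again $J$ contains $j+1$, does not contain $j$, and has $d$ elements $\geq j+2$. Then $\alpha_{j+1}=L_{I_{j+2}}+L_{J^c}$ is a sum of two positive elements, which contradicts $\alpha_{j+1}\in\Pi$.
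\end{proof}

The stabilizer of $y_C$ is a parabolic subgroup. Its Levi subgroup $L\supset T$ has one block $GL_2$ for each $j\in\Delta$. Let $P_u^-$ be the unipotent radical of the opposite parabolic subgroup. The local structure theorem \cite[\S1]{BLV} provides an $L$-stable locally closed affine subvariety $\Sigma\subset Y$ through $y_C$ such that $P_u^-\times\Sigma\to Y$ is an open immersion.

The image of this immersion contains $y$. Since $\Gamma$ fixes $y$ and fixes no point of $P_u^-$ other than $1$, we have $y\in\Sigma$. The variety $\Sigma$ is irreducible of dimension $n+|\Delta|$. So $y$ has a dense orbit in $\Sigma$ under every Borel subgroup of $L$ containing $T$. It follows that $k[\Sigma]$ is a multiplicity-free $L$-module, and that no extremal weight vector of a simple submodule vanishes at $y$.

\emph{Step 1: the toric chart.} Put
$$\Pi'=\Pi\setminus\{\alpha_j\mid j\in\Delta\},\qquad\Pi''=\Pi'\cup\{\beta_j+\alpha_j\mid j\in\Delta\}.$$
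By Lemma \ref{E8}, the set $\Pi''$ is a basis of $\Lambda$ and is permuted by the $r_j$ with $j\in\Delta$. We claim that the characters regular at $y_C$ are exactly those of $\mathbb N\Pi''$.

The cone dual to $\Pi''$ is the union of the translates of $\overline C$ under the group generated by these $r_j$. It is contained in $\sigma_C$, so every regular character lies in $\mathbb N\Pi''$.

For the converse, by Lemma \ref{chamber} and symmetry, we only need to show that $\zeta=a^{\alpha_j}$ is regular when $j\geq1$ and $j\notin\Delta$. Let $b\in B$ be the substitution $v_j\mapsto v_j+v_{j+1}$. Orthogonalization shows that $b\cdot(a\cdot y)$ is obtained from a point of $Ty$ by the substitution
$$v_{j+1}\mapsto v_{j+1}+\frac{\zeta}{1+\zeta}\,v_j,$$
which lies in $P_u^-$. Now $b$ fixes $y_C$, and the projection to $P_u^-$ is regular near $y_C$ and sends it to $1$. So $\zeta/(1+\zeta)$ is regular and vanishes at $y_C$. Hence $\zeta$ is regular there.

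\emph{Step 2: the slice.} The variety $\Sigma\cap Y_T$ is the affine chart of $Y_T$ at $y_C$. By Step 1, the extremal weights of the simple submodules of $k[\Sigma]$ lie in $\mathbb N\Pi''$. Also, each $\beta\in\Pi'$ is a weight of some simple submodule $N_\beta$. As $\beta$ is the primitive generator of an extremal ray of $\mathbb N\Pi''$, it is an extremal weight of $N_\beta$.

Thus $N_\beta$ has dimension $3$ if $\beta=\beta_j$, with weights $\beta_j$, $\beta_j+\alpha_j/2$ and $\beta_j+\alpha_j$. It has dimension $1$ otherwise. The middle weight of $N_{\beta_j}$ is not in $\Lambda$, so the corresponding vector vanishes at $y$. The discriminant of $N_{\beta_j}$ is therefore non-zero at $y$. It spans a one-dimensional $L$-module of weight $2\beta_j+\alpha_j$.

The elements of $\Pi'$ and the $2\beta_j+\alpha_j$ are dominant for a common Borel subgroup of $L$, and they generate the monoid of dominant weights in $\mathbb N\Pi''$. Since $k[\Sigma]$ is a multiplicity-free domain, it is generated by the $N_\beta$. Their dimensions add up to $(n-|\Delta|)+2|\Delta|=\dim\Sigma$. Hence $\Sigma$ is an affine space, and $Y$ is smooth at $y_C$. This completes the proof of Theorem \ref{thmSO}. \qed

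\end{document}
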